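\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large A Short Proof of Self-Normalized Moderate Deviations\\[4pt] for Degenerate {\it U}-Statistics}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\{X_i, i\ge 1\}$ be i.i.d.\ and let $h(x,y)=\sum_{l\ge1}\lambda_l g_l(x)g_l(y)$, where $\lambda_l\ge0$ and each $g_l(X_1)$ is centered and in the domain of attraction of a normal law. Under a tail condition on the series and a condition on truncated correlations, Ge, Sang and Shao proved that
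\[
\log P\bigg(\frac{\sum_{1\le i\ne j\le n}h(X_i,X_j)}{\max_{l\ge1}\lambda_l\sum_{i=1}^n g_l^2(X_i)}\ge x_n^2\bigg)\sim-\frac{x_n^2}{2}
\]
when $x_n\to\infty$ and $x_n=o(\sqrt n)$. We give a short, elementary proof under the same assumptions. After one truncation of a sum of vectors in $\ell^2$, the upper bound follows from three applications of Markov's inequality and the lower bound from one change of measure. No decoupling, {\it U}-statistic inequality or Gaussian approximation is needed.
\end{abstract}

\noindent Keywords: moderate deviation, degenerate {\it U}-statistics, self-normalization, Hilbert space

\noindent{\textit{MSC 2010 subject classification}: 60F10, 60E15, 62E20}

\section{Introduction and main result}

Dividing a sum by a quantity computed from the same sample can remove most of the moment conditions needed for its tail asymptotics. Let $X,X_1,X_2,\dots$ be independent identically distributed (i.i.d.) random variables, with
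\[
S_n=\sum_{i=1}^nX_i\quad\textrm{and}\quad V_n^2=\sum_{i=1}^nX_i^2 .
\]
When $X$ is centered and in the domain of attraction of a normal law, $S_n/V_n$ obeys the law of the iterated logarithm (LIL), by Griffin and Kuelbs \cite{GK}. For the same class of laws, Shao \cite{Shao97} showed that
\begin{equation}\label{shao}
\lim_{n\to\infty}x_n^{-2}\log P(S_n/V_n\ge x_n)=-\frac12
\end{equation}
whenever $x_n\to\infty$ and $x_n=o(\sqrt n)$. Cram\'er type refinements under stronger moment conditions are due to Shao \cite{Shao99}, Jing, Shao and Wang \cite{JSW}, and Shao and Zhou \cite{SZ}. In a fixed finite dimension, Dembo and Shao \cite{DS} proved an analogue of \eqref{shao} for Hotelling's statistic. Cram\'er type results for that statistic are in Liu and Shao \cite{LS} and Jing, Liu, Wang and Zhou \cite{JLWZ}.

The theory of {\it U}-statistics goes back to Halmos \cite{Halmos} and Hoeffding \cite{Hoeffding}. In the degenerate case of order $2$, the classical LIL was characterized by Gin\'e, Kwapie\'n, Lata\l a and Zinn \cite{GKLZ}. Ge, Sang and Shao \cite{GSS} extended \eqref{shao} to degenerate {\it U}-statistics and gave a self-normalized LIL as an application.

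The aim of this paper is a simpler proof of their moderate deviation theorem. Consider
\[
U_n=\frac1{n(n-1)}\sum_{1\le i\ne j\le n}h(X_i,X_j),\qquad h(x,y)=\sum_{l=1}^\infty\lambda_lg_l(x)g_l(y).
\]
Each $g_l(X)$ is assumed to lie in the domain of attraction of a normal law, so that
$L_l(s)=Eg_l^2(X)I(|g_l(X)|\le s)$ is positive for large $s$ and slowly varying at infinity. Given positive numbers $x_n$, define
\[
b_l=\inf\{s\ge1:L_l(s)>0\},\qquad
z_{n,l}=\inf\Big\{s\ge b_l+1:\frac{L_l(s)}{s^2}\le\frac{x_n^2}{n}\Big\}.
\]
The self-normalized statistic is
\[
W_n=\frac{n(n-1)U_n}{\max_{1\le l<\infty}\lambda_l\sum_{i=1}^ng_l^2(X_i)} .
\]

\begin{theorem}[{\cite[Theorem 1.1]{GSS}}]\label{main}
Let $x_n\to\infty$ with $x_n=o(\sqrt n)$, and let $\lambda_l\ge0$ and $Eg_l(X)=0$ for all $l\ge1$. Suppose that
\begin{equation}\label{a1}
\lim_{m\to\infty}\ \sup_{x\in\mathbb R}\frac{\sum_{l>m}\lambda_lg_l^2(x)}{\sum_{l\ge1}\lambda_lg_l^2(x)}=0
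\end{equation}
and that, for every pair $k\ne l$,
\begin{equation}\label{a2}
\lim_{n\to\infty}\frac{Eg_k(X)g_l(X)I(|g_k(X)|\le z_{n,k},\,|g_l(X)|\le z_{n,l})}{\sqrt{L_k(z_{n,k})L_l(z_{n,l})}}=0 .
\end{equation}
Then
\[
\lim_{n\to\infty}x_n^{-2}\log P(W_n\ge x_n^2)=-\frac12 .
\]
\end{theorem}

For the ratios above to make sense, it is understood that the $\lambda_l$ are not all zero, that the series in \eqref{a1} converge, and that $0/0=0$.

\begin{remark}\rm
The proof in \cite{GSS} truncates each of the infinitely many $g_l$ at its own level. The large values are handled by iterated conditioning. The coordinates $l>m$ are handled by decoupling \cite{dMS} and the exponential inequality of Gin\'e, Lata\l a and Zinn \cite{GLZ}. The coordinates $l\le m$ require a tail bound derived from Einmahl's Gaussian density approximation \cite{Einmahl}.

Two changes remove these steps. First, we keep or discard each observation as a whole, according to finitely many of its coordinates. The large values are then controlled by a binomial count. Second, Lemma \ref{norm} treats all the coordinates at once and gives the constant $1/2$ directly. The proof is self-contained, and in particular does not use \eqref{shao}.
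\end{remark}

\begin{remark}\rm
The three-term decomposition \eqref{split} is the vector form of the one used by Shao \cite{Shao97} to prove \eqref{shao}, and the levels $z_{n,l}$ also originate there. Lemma \ref{norm} follows the method of Pinelis \cite{Pinelis}, which iterates a one-step bound for a smooth function of the norm. We claim no novelty for dimension-free bounds of this kind. Comparable ones come from Bousquet's form of Talagrand's inequality \cite{Bousquet} or from the method of Catoni and Giulini \cite{CG}. The lower bound uses Cram\'er's change of measure. As in \cite{GSS}, it works with one dominant coordinate, on the event that no observation is truncated.
\end{remark}

\section{Proofs}

Put $p=x_n^2/n$, so that $p\to0$. We need two standard consequences of slow variation (see \cite{BGT}): for each $l$, as $s\to\infty$,
\begin{equation}\label{sv}
\begin{split}
E|g_l(X)|I(|g_l(X)|>s)&=o(L_l(s)/s),\\
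E|g_l(X)|^3I(|g_l(X)|\le s)&=o(sL_l(s)).
\end{split}
\end{equation}
Indeed, fix $0<\delta<1/2$. For large $s$ we have $L_l(2v)\le(1+\delta)L_l(v)$ for all $v\ge s$, so the first expectation is at most
\[
\sum_{k\ge0}\frac{L_l(2^{k+1}s)-L_l(2^ks)}{2^ks}\le\frac{4\delta L_l(s)}{s}.
\]
The second is at most $\delta sL_l(s)+s\{L_l(s)-L_l(\delta s)\}=(\delta+o(1))sL_l(s)$.

Right continuity of $L_l$ gives $L_l(b_l+1)\le L_l(z_{n,l})\le pz_{n,l}^2$, so $z_{n,l}\to\infty$. Also $L_l(z_{n,l})\ge L_l(s)>ps^2$ for $b_l+1\le s<z_{n,l}$. Hence, for each $l$ and all large $n$,
\begin{equation}\label{level}
L_l(z_{n,l})=p\,z_{n,l}^2 .
\end{equation}

Fix $0<\varepsilon<1$. By \eqref{a1} we can choose first $d$, and then $m\ge d$, such that with $K=2d$ we have, everywhere on $\mathbb R$,
\begin{equation}\label{dm}
\sum_{l\ge1}\lambda_lg_l^2\le2\sum_{l\le d}\lambda_lg_l^2,\qquad
\sum_{l>m}\lambda_lg_l^2\le\frac{\varepsilon^2}{K}\sum_{l\ge1}\lambda_lg_l^2 .
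\end{equation}
From now on $n$ is large, and $o(\cdot)$ and $O(\cdot)$ refer to $n\to\infty$ with $\varepsilon,d,m$ fixed.

Let $z_n=\max_{l\le m}\sqrt{\lambda_l}\,z_{n,l}$, and let $\nu=\nu(n)\le m$ be an index attaining this maximum. By \eqref{dm}, some $\lambda_l$ with $l\le d$ is positive, so $z_n>0$. Define
\[
f=\Big(\frac{\sqrt{\lambda_l}\,g_l}{z_n}\Big)_{l\ge1},\qquad
A=\{x:|g_l(x)|\le z_{n,l}\textrm{ for all }l\le m\},\qquad
\bar f=fI_A .
\]
The functions $f$ and $\bar f$ depend on $n$ and take values in $\ell^2$, whose norm and inner product we denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Their coordinates are $f_l$ and $\bar f_l$. Inside an expectation we write $\bar f$ for $\bar f(X)$.

\begin{lemma}\label{moments}
The truncated vector has the following properties.
\begin{enumerate}
\item[(i)] $\|\bar f\|^2\le K$ and $E\|\bar f\|^2\le Kp$. For $l\le m$, $|\bar f_l|\le1$ and $E\bar f_l^2\le p$.
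\item[(ii)] $P(X\notin A)$, $\|E\bar f\|$ and $E\|\bar f\|^3$ are all $o(p)$.
\item[(iii)] $E\bar f_\nu^2=p+o(p)$, and $\sup_{\|u\|\le1}E\langle u,\bar f\rangle^2\le(1+\varepsilon)^2p+o(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $l\le m$ let $\gamma_l=g_l(X)/z_{n,l}$, and let $\Gamma=\max_{l\le m}|\gamma_l|$. Then $\{X\in A\}=\{\Gamma\le1\}$, and $f_l(X)=\rho_l\gamma_l$ with constants $0\le\rho_l\le\rho_\nu=1$. By \eqref{dm} and \eqref{level},
\[
\|f(X)\|^2\le2\sum_{l\le d}\gamma_l^2\le K\Gamma^2,\qquad E\gamma_l^2I(|\gamma_l|\le1)=p .
\]
This proves (i).

By \eqref{sv} and \eqref{level},
\begin{align*}
P(\Gamma>1)\le E\Gamma I(\Gamma>1)&\le\sum_{l\le m}E|\gamma_l|I(|\gamma_l|>1)=o(p),\\
E\Gamma^3I(\Gamma\le1)&\le\sum_{l\le m}E|\gamma_l|^3I(|\gamma_l|\le1)=o(p).
\end{align*}
The vector $f(X)$ is integrable and its coordinates are centered, so $E\bar f=-Ef(X)I(\Gamma>1)$. Now (ii) follows from $\|f(X)\|\le\sqrt K\,\Gamma$.

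For $k,l\le m$,
\[
\big|E\gamma_k\gamma_lI(\Gamma\le1)-E\gamma_k\gamma_lI(|\gamma_k|\le1,|\gamma_l|\le1)\big|\le P(\Gamma>1)=o(p).
\]
The second expectation equals $p$ if $k=l$. It is $o(p)$ if $k\ne l$, by \eqref{a2} and \eqref{level}. Thus $E\bar f_k\bar f_l=\rho_l^2\,p\,I(k=l)+o(p)$, and in particular $E\bar f_\nu^2=p+o(p)$. Together with \eqref{dm} and (i), this gives, uniformly in $\|u\|\le1$,
\[
E\Big(\sum_{l\le m}u_l\bar f_l\Big)^2\le p+o(p),\qquad
E\Big(\sum_{l>m}u_l\bar f_l\Big)^2\le\frac{\varepsilon^2}{K}E\|\bar f\|^2\le\varepsilon^2p .
\]
Minkowski's inequality completes the proof of (iii).
\end{proof}

Next we express $W_n$ through $f$. Let
\[
Y_n=\sum_{i=1}^nf(X_i),\qquad Q_n=\sum_{i=1}^n\|f(X_i)\|^2,\qquad M_n=\max_{l\le m}\sum_{i=1}^nf_l^2(X_i).
\]
Summing \eqref{dm} over the sample gives
\[
Q_n\le KM_n\quad\textrm{and}\quad\sum_{l>m}\sum_{i=1}^nf_l^2(X_i)\le\varepsilon^2M_n.
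\]
So $M_n$ is also the maximum over all $l\ge1$. Since $h(x,y)=z_n^2\langle f(x),f(y)\rangle$, we have $W_n=(\|Y_n\|^2-Q_n)/M_n$. Therefore, when $M_n>0$,
\begin{equation}\label{W}
\frac{\|Y_n\|^2}{M_n}-K\le W_n\le\frac{\|Y_n\|^2}{M_n}.
\end{equation}

\subsection{The upper bound of Theorem \ref{main}}

Let
\[
\bar Y_n=\sum_{i=1}^n\bar f(X_i),\qquad N_n=\sum_{i=1}^nI(X_i\notin A),\qquad T_n=\sum_{i=1}^n\bar f_\nu^2(X_i).
\]
Then $T_n\le M_n$. The difference $Y_n-\bar Y_n$ is a sum of $N_n$ of the vectors $f(X_i)$, so the Cauchy--Schwarz inequality gives $\|Y_n-\bar Y_n\|^2\le N_nQ_n\le KN_nM_n$. Hence, when $T_n>0$,
\[
\frac{\|Y_n\|}{\sqrt{M_n}}\le\sqrt{KN_n}+\frac{\|\bar Y_n\|}{\sqrt{T_n}} .
\]
Outside the three events below, the right side is less than $\varepsilon x_n+(1-\varepsilon)x_n=x_n$. By \eqref{W},
\begin{align}
P(W_n\ge x_n^2)&\le P(KN_n\ge\varepsilon^2x_n^2)+P(T_n\le(1-\varepsilon)x_n^2)\nonumber\\
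&\qquad+P(\|\bar Y_n\|\ge(1-\varepsilon)^2x_n^2)\nonumber\\
&=:I_1+I_2+I_3 .\label{split}
\end{align}

\subsection{Estimation of $I_1$ and $I_2$}

\begin{proposition}\label{p1}
$I_1+I_2\le\exp\{-x_n^2+o(x_n^2)\}$.
\end{proposition}

\begin{proof}
By Markov's inequality and Lemma \ref{moments}(ii),
\[
I_1\le e^{-x_n^2}Ee^{KN_n/\varepsilon^2}\le e^{-x_n^2}\big\{1+e^{K/\varepsilon^2}P(X\notin A)\big\}^n=e^{-x_n^2+o(x_n^2)} .
\]
For $I_2$ we use $e^{-y}\le1-y+y^2/2$ for $y\ge0$. Since $\bar f_\nu^4\le\|\bar f\|^3$, Lemma \ref{moments} gives $Ee^{-\bar f_\nu^2/\varepsilon}\le1-p/\varepsilon+o(p)$. Hence
\[
I_2\le e^{(1-\varepsilon)x_n^2/\varepsilon}Ee^{-T_n/\varepsilon}\le e^{(1-\varepsilon)x_n^2/\varepsilon}e^{-x_n^2/\varepsilon+o(x_n^2)}=e^{-x_n^2+o(x_n^2)} ,
\]
as required.
\end{proof}

\subsection{Estimation of $I_3$}

The following lemma reduces the norm of a sum to one-dimensional projections of a single summand.

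\begin{lemma}\label{norm}
Let $Z,Z_1,\dots,Z_n$ be bounded i.i.d.\ random vectors in $\ell^2$. For every $a>0$,
\[
Ee^{\|Z_1+\dots+Z_n\|}\le e^a\kappa^n,\qquad\textrm{where}\quad
\kappa=\sup_{\|u\|\le1}E\exp\Big(\langle u,Z\rangle+\frac{\|Z\|^2}{2a}\Big).
\]
\end{lemma}

\begin{proof}
Let $r(s)=(a^2+\|s\|^2)^{1/2}$, so that $r(s)\ge a$ and $r(s)\ge\|s\|$. By the arithmetic--geometric mean inequality, for all $s,y\in\ell^2$,
\[
r(s+y)\le\frac{r(s)^2+r(s+y)^2}{2r(s)}
\le r(s)+\Big\langle\frac{s}{r(s)},y\Big\rangle+\frac{\|y\|^2}{2a}.
\]
Since $\|s/r(s)\|\le1$, this gives $Ee^{r(s+Z)}\le\kappa e^{r(s)}$ for every fixed $s$. Integrating out $Z_n,\dots,Z_1$ in turn, we get $Ee^{r(Z_1+\dots+Z_n)}\le\kappa^ne^{r(0)}=\kappa^ne^a$.
\end{proof}

\begin{proposition}\label{p2}
$I_3\le\exp\{-(1/2-3\varepsilon)x_n^2+o(x_n^2)\}$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{norm} with $Z_i=\bar f(X_i)$ and $a=x_n\ge1$. Since $\|\bar f\|^2\le K$, Taylor's formula gives a constant $C$, depending only on $K$, such that for all $\|u\|\le1$,
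\[
\exp\Big(\langle u,\bar f\rangle+\frac{\|\bar f\|^2}{2x_n}\Big)
\le1+\langle u,\bar f\rangle+\frac{\|\bar f\|^2}{2x_n}+\frac{\langle u,\bar f\rangle^2}{2}+C\|\bar f\|^3 .
\]
Take expectations. By Lemma \ref{moments} and $x_n\to\infty$, the second, third and fifth terms on the right contribute $o(p)$, uniformly in $u$. Therefore $\kappa\le1+(1+\varepsilon)^2p/2+o(p)$, and Markov's inequality yields
\[
I_3\le\exp\Big\{-(1-\varepsilon)^2x_n^2+x_n+\frac{(1+\varepsilon)^2}{2}x_n^2+o(x_n^2)\Big\}.
\]
Finally, $x_n=o(x_n^2)$ and $(1-\varepsilon)^2-(1+\varepsilon)^2/2\ge1/2-3\varepsilon$.
\end{proof}

By \eqref{split} and Propositions \ref{p1} and \ref{p2},
\[
\limsup_{n\to\infty}x_n^{-2}\log P(W_n\ge x_n^2)\le-\frac12+3\varepsilon .
\]
Letting $\varepsilon\downarrow0$ gives the upper bound.

\section{The lower bound of Theorem \ref{main}}

We keep the notation of Section 2 and put $t=1+2\varepsilon$. Since $\bar f=0$ off $A$ and $|\bar f_\nu|\le1$, Taylor's formula and Lemma \ref{moments} give
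\begin{equation}\label{phi}
\varphi:=Ee^{t\bar f_\nu}I(X\in A)=Ee^{t\bar f_\nu}-P(X\notin A)=1+\frac{t^2}{2}p+o(p).
\end{equation}
Let $\tilde P$ be the probability under which $X,X_1,\dots,X_n$ are i.i.d.\ with density $\varphi^{-1}e^{t\bar f_\nu}I_A$ relative to their original law, and let $\tilde E$ be its expectation. Then $N_n=0$ almost surely under $\tilde P$. As $\varphi\to1$, Taylor's formula and Lemma \ref{moments} also give
\begin{align*}
\tilde E\bar f_\nu&=\varphi^{-1}\big\{E\bar f_\nu+tE\bar f_\nu^2+O(E\|\bar f\|^3)\big\}=tp+o(p),\\
\tilde E\bar f_l^4\le\tilde E\bar f_l^2&=\varphi^{-1}\big\{E\bar f_l^2+O(E\|\bar f\|^3)\big\}\le p+o(p),\qquad l\le m .
\end{align*}
So under $\tilde P$ the coordinate $Y_{n,\nu}=\sum_{i=1}^nf_\nu(X_i)$ has mean $tx_n^2+o(x_n^2)$, and each sum $\sum_{i=1}^nf_l^2(X_i)$ with $l\le m$ has mean at most $x_n^2+o(x_n^2)$. These $m+1$ sums have variances $O(x_n^2)=o(x_n^4)$. By Chebyshev's inequality, the event
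\[
B_n=\big\{N_n=0,\ \ |Y_{n,\nu}-tx_n^2|\le\varepsilon x_n^2,\ \ M_n\le(1+\varepsilon)x_n^2\big\}
\]
satisfies $\tilde P(B_n)\to1$.

On $B_n$ we have $\|Y_n\|\ge Y_{n,\nu}\ge(1+\varepsilon)x_n^2$, and in particular $M_n>0$. Thus \eqref{W} gives $W_n\ge(1+\varepsilon)x_n^2-K\ge x_n^2$ on $B_n$, for large $n$. On the other hand,
\[
\tilde P(B_n)=\varphi^{-n}Ee^{tY_{n,\nu}}I_{B_n}\le\varphi^{-n}e^{t(t+\varepsilon)x_n^2}P(B_n).
\]
By \eqref{phi}, $\varphi^n=\exp\{t^2x_n^2/2+o(x_n^2)\}$. Consequently,
\[
\liminf_{n\to\infty}x_n^{-2}\log P(W_n\ge x_n^2)\ge\frac{t^2}{2}-t(t+\varepsilon).
\]
As $\varepsilon\downarrow0$, the right side tends to $-1/2$. This completes the proof of Theorem \ref{main}.\ \rule{0.5em}{0.5em}

\end{document}
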